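\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\renewcommand{\L}{\mathcal{L}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\THH}{\mathsf{THH}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Aut}{Aut}
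\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\colim}{colim}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\ra{\rightarrow}

\begin{document}
\title{A Hasse principle for Loday constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Loday construction, higher topological Hochschild homology, stability, genus, strong approximation, four-manifolds}
\subjclass[2020]{Primary 55P43; Secondary 55P60, 55P65, 19D10}

\begin{abstract}
We prove a local-to-global principle for Loday constructions. Suppose that two simply connected finite complexes become equivalent after completion at every prime, by equivalences in one orbit of a suitable algebraic group. Then their Loday constructions are naturally equivalent as spectra, for all commutative ring spectra at once. We use this to classify closed simply connected four-manifolds by their Loday constructions. For instance, the K3 surface and $\#^{11}(S^2\times S^2)$ have the same Loday constructions and the same Waldhausen K-theory, although they are \emph{not} rationally equivalent.
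\end{abstract}
\maketitle

\section*{Introduction}
Topological Hochschild homology of a commutative ring spectrum $R$ is one member of a family of invariants indexed by spaces. The Loday construction $X\otimes R$ is the colimit, in commutative ring spectra, of the constant diagram on $X$ with value $R$. The circle gives $\THH(R)$, and the $n$-torus gives the target of the iterated trace map
\[ K^{(n)}(R)\ra T^n\otimes R. \]
Few tools are available when $X$ is not a suspension. A standard strategy is therefore to exchange $X$ for a simpler space $Y$ such that the spectra $X\otimes R$ and $Y\otimes R$ are equivalent.

One calls $R$ \emph{stable} if this exchange is possible whenever $\Sigma X\simeq\Sigma Y$. Examples include suitable Thom spectra \cite{sch}, the spectra $KU$ and $KO$ \cite{lr}, and commutative Hopf algebras \cite{bry,hklrz}. Dundas and Tenti \cite{dt} showed that $\Q[t]/t^2$ is not stable, and Hedenlund, Klanderman, Lindenstrauss, Richter and Zou \cite{hklrz} found the same failure for all $\Q[t]/t^m$ with $m\geq 2$.

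These results fix the ring. We ask which spaces can be exchanged for \emph{every} ring. If $X$ and $Y$ are simply connected finite complexes and $X\otimes R\simeq Y\otimes R$ naturally as commutative ring spectra, then by adjunction $X$ and $Y$ have equivalent integral cochain algebras, so $X\simeq Y$ by Mandell's theorem \cite{mandell}. We show that for the underlying spectra the answer is different, and that it is governed by arithmetic.

The rational equivalences from $X$ to $Y$ form an algebraic variety, on which the algebraic group $G$ of rational self-equivalences of $X$ acts. Suppose that there are equivalences of $p$-completions $X_p\simeq Y_p$, for all primes $p$, that lie in one orbit of a connected subgroup $H\subset G$. The orbit must be defined over $\Q$, but it need not have a rational point. Our main result, Theorem \ref{thm:main}, gives a natural equivalence $X\otimes R\simeq Y\otimes R$ if $H$ has no characters and no quaternionic representations. Without these two conditions, each of the two functors is still a natural retract of two copies of the other. Conversely, such retractions force $X_p\simeq Y_p$ for all $p$. This is an exact criterion for mutual retraction when $G$ is connected. For arbitrary complexes our necessary and sufficient conditions do not coincide.

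For closed simply connected four-manifolds we obtain a complete answer. Two of them have naturally equivalent Loday constructions if and only if their intersection forms have the same rank, the same parity, and signatures that agree modulo $8$ up to sign (Theorem \ref{thm:four}). In particular,
\[ \mathrm{K3}\otimes R\ \simeq\ \bigl(\#^{11}(S^2\times S^2)\bigr)\otimes R \]
as $R$-modules, naturally in $R$. There is no map of nonzero degree between these two manifolds in either direction. Our method also shows:
\begin{itemize}
\item They have equivalent Taylor towers under every finitary functor from pointed spaces to spectra, and their Waldhausen K-theory spectra are equivalent.
\item Their pointed mapping spaces into any $4$-connected space are stably equivalent.
\end{itemize}

All of these invariants depend only on the diagram of stable smash powers of $X$. This point of view goes back to Pirashvili \cite{pira}, Arone \cite{arone} and Kuhn \cite{kuhn}; see also \cite{ac}. After completion at a prime the two diagrams are equivalent for trivial reasons, and the problem is to glue these equivalences. For a single lattice over an order this is the classical theory of genus \cite{jac}, which rests on strong approximation. Here infinitely many smash powers have to be glued compatibly. We control the resulting inverse limit with a version of the arithmeticity arguments of Sullivan \cite{sullivan} and Wilkerson \cite{wilkerson}.

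\subsection*{Content}
Section \ref{sec:basic} expresses Loday constructions through smash powers and proves the necessary condition. In Section \ref{sec:lattices} we build towers of lattices of natural maps. We glue the local equivalences in Section \ref{sec:hasse}, and Section \ref{sec:four} treats four-manifolds.

\section{Loday constructions and smash powers}\label{sec:basic}

We work in $\infty$-categories. We write $\bS$ for the sphere spectrum and $\map$ for mapping spectra. Spaces are pointed unless stated otherwise, and $X_p$, $X_{(p)}$ and $X_\Q$ denote $p$-completion, $p$-localization and rationalization. For maps $R\ra A\ra C$ of commutative ring spectra, the Loday construction with coefficients is
\[ \L^R_X(A;C)=(X\otimes_R A)\wedge_A C. \]

\begin{defn}
Let $\cE$ be the category of nonempty finite sets and surjections. For a space $X$ define
\[ F_X\colon \cE^{op}\ra\Sp,\qquad F_X(U)=\Sigma^\infty X^{\wedge U}, \]
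with surjections acting by diagonal maps. We call $X$ and $Y$ \emph{$\Gamma$-equivalent} if $F_X\simeq F_Y$.
\end{defn}

The following is a form of Pirashvili's description of $\Gamma$-modules.

\begin{prop}\label{prop:coend}
Let $\Phi$ be a functor from pointed spaces to a cocomplete stable $\infty$-category that preserves sifted colimits. There is an exact functor $\tilde\Phi$ on $\Fun(\cE^{op},\Sp)$ such that
\[ \Phi(X)\simeq \Phi(*)\vee\tilde\Phi(F_X), \]
naturally in $X$ and $\Phi$.
\end{prop}
\begin{proof}
For a finite pointed set $T$, the functor $F_T$ is the wedge of the functors $\Sigma^\infty_+\cE(-,U)$ over all nonempty $U\subset T\setminus *$. Hence the natural map
\begin{equation}\label{eq:split}
\Sigma^\infty\Map_*(T,X)\ra\map(F_T,F_X)\simeq\prod_U\Sigma^\infty X^{\wedge U}
\end{equation}
is the usual stable splitting of a product, and so is an equivalence. Moreover,
\[ \Phi(X)\simeq\int^T\Sigma^\infty_+\Map_*(T,X)\wedge\Phi(T), \]
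because both sides preserve sifted colimits and agree on finite pointed sets. Split off the basepoint and put $\tilde\Phi(F)=\int^T\map(F_T,F)\wedge\Phi(T)$.
\end{proof}

\begin{cor}\label{cor:consequences}
Let $X$ and $Y$ be $\Gamma$-equivalent finite complexes of dimension at most $n$.
\begin{enumerate}
\item There is an equivalence of $C$-modules $\L_X^R(A;C)\simeq\L_Y^R(A;C)$, natural in $R\ra A\ra C$.
\item For every functor $\Phi$ from pointed spaces to spectra that preserves filtered colimits, the Taylor towers of $\Phi$ at $X$ and at $Y$ are equivalent. If $X$ and $Y$ are simply connected, then their Waldhausen K-theory spectra are equivalent.
\item $\Sigma^\infty\Map_*(X,Z)\simeq\Sigma^\infty\Map_*(Y,Z)$, naturally in $n$-connected spaces $Z$.
\item The commutative ring spectra $\bS^X$ and $\bS^Y$ satisfy $Z\otimes\bS^X\simeq Z\otimes\bS^Y$ as spectra, naturally in unpointed spaces $Z$.
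\end{enumerate}
\end{cor}
\begin{proof}
The Loday construction preserves sifted colimits in the space, which gives (1). The layers of the Taylor tower in (2) have the form $(E_j\wedge X^{\wedge j})_{h\Sigma_j}$ \cite{calc3}, so each stage preserves sifted colimits. Naturality in $\Phi$ then identifies the two towers. Waldhausen's functor is $1$-analytic \cite{calc2}, so its tower converges on simply connected spaces.

Part (3) follows from Arone's equivalence $\Sigma^\infty\Map_*(X,Z)\simeq\map(F_X,F_Z)$, which holds when $Z$ is $(\dim X)$-connected \cite{arone}. For (4), both sides are left Kan extended from finite sets $T$. The spectrum $T\otimes\bS^X$ is dual to $\Sigma^\infty_+\Map_*(T_+,X)$, so \eqref{eq:split} applies.
\end{proof}

Let $\cE_d\subset\cE$ consist of the sets with at most $d$ elements, and put
\[ M_d(X,Y)=\pi_0\map(F_X|_{\cE_d},F_Y|_{\cE_d}). \]
The spectrum $\map(F_X,F_Y)$ is the limit of these truncated mapping spectra. By the Milnor sequence, every compatible family of elements $u_d\in M_d(X,Y)$ comes from a map $F_X\ra F_Y$.

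\begin{lem}\label{lem:finite}
If $X$ and $Y$ are finite, then $M_d(X,Y)$ is a finitely generated abelian group. For $E=\bS_p$, $\bS_{(p)}$, or $HK$ with $K$ a commutative $\Q$-algebra, the group of homotopy classes of $E$-linear maps $E\wedge F_X\ra E\wedge F_Y$ over $\cE_d$ is $M_d(X,Y)\otimes\pi_0E$.
\end{lem}
\begin{proof}
Filter $X^{\wedge U}$ by the number $j$ of distinct coordinates. The $j$th quotient is induced from the quotient of $X^{\wedge j}$ by its fat diagonal, a finite pointed $\Sigma_j$-complex that is free away from the basepoint. Thus $F_X|_{\cE_d}$ is built from finitely many shifts of representable functors. It follows that the truncated mapping spectrum is finite and that its formation commutes with $E\wedge-$.
\end{proof}

For simply connected finite $X$ and $Y$, a map $f\colon X_p\ra Y_p$ therefore gives compatible elements $\delta(f)\in M_d(X,Y)\otimes\Z_p$, because $\bS_p\wedge F_X$ is the objectwise $p$-completion of $F_{X_p}$. The same holds for $p$-localizations. The assignment $\delta$ respects composition.

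\subsection{A necessary condition}
The next proof uses the relation between cochains and $p$-profinite spaces that underlies \cite{mandellp}.

\begin{prop}\label{prop:necessary}
Let $X$ and $Y$ be simply connected finite complexes. Assume that each of the spectrum-valued functors $R\mapsto X\otimes R$ and $R\mapsto Y\otimes R$ is a natural retract of a finite wedge of copies of the other. Then $X_p\simeq Y_p$ for every prime $p$.
\end{prop}
\begin{proof}
For $Z\in\{X_p,Y_p\}$ let $R_Z=\bS_p^Z$. Then $H\F_p\wedge R_Z$ is the cochain algebra $C^*(Z)$ with $\F_p$-coefficients. Write $Z$ as the limit of a tower of spaces $Z_s$ with finitely many nonzero homotopy groups, all finite $p$-groups, such that $C^*(Z)\simeq\colim C^*(Z_s)$ \cite[III.6]{bk}. The Eilenberg--Moore theorem holds for pullbacks of such spaces \cite{dwyer}. Induction over the cells of $X$ thus gives $X\otimes_{H\F_p}C^*(Z_s)\simeq C^*(\Map(X,Z_s))$. Hence
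\[ \mathcal{F}_X(Z):=H_0(X\otimes R_Z;\F_p) \]
is the group of locally constant $\F_p$-valued functions on the profinite set $[X,Z]$ of free homotopy classes. The identification is natural in $Z$: evaluation at $f$ is induced by the map adjoint to $f^*\colon C^*(Z)\ra C^*(X)$.

By assumption there is a natural injection $\iota\colon\mathcal{F}_X\ra\mathcal{F}_Y^N$. Let $\chi\in\mathcal{F}_X(X_p)$ be the indicator function of the mod-$p$ homology isomorphisms. Then $\iota(\chi)$ is nonzero at some $g\in[Y,X_p]=[Y_p,X_p]$. So $\iota(g^*\chi)=g^*\iota(\chi)$ is nonzero at the completion map $Y\ra Y_p$, and $g^*\chi\neq0$. This means that $gf$ is a mod-$p$ homology isomorphism for some $f\colon X\ra Y_p$. In particular $f$ is injective on mod-$p$ homology. By symmetry $X$ and $Y$ have the same mod-$p$ Betti numbers, so $f$ induces an equivalence $X_p\simeq Y_p$.
\end{proof}

\section{Lattices of natural maps}\label{sec:lattices}

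From now on $X$ and $Y$ are simply connected finite complexes of dimension at most $n$. Let $\cM_X$ be the subalgebra of the Sullivan minimal model of $X$ generated in degrees at most $n$. It is finitely generated and models the Postnikov section $P_nX$.

For a commutative $\Q$-algebra $K$, let $I(K)$ be the set of isomorphisms of differential graded $K$-algebras $\cM_Y\otimes K\ra\cM_X\otimes K$. This defines an affine scheme $I$ of finite type over $\Q$. We regard its points as maps from $X$ to $Y$ and compose them in that order. For $Y=X$ we obtain a linear algebraic group $G$. In general $I$ is empty or a right $G$-torsor.

A point $\phi\in I(K)$ extends to a map of augmented cochain algebras $C^*(Y;K)\ra C^*(X;K)$, uniquely up to homotopy. Indeed, the remaining generators of the minimal model have degrees above $n$, where the cohomology of $X$ vanishes. The tensor powers of the augmentation ideal of $C^*(X;K)$ form the dual of $HK\wedge F_X$. By Lemma \ref{lem:finite}, $\phi$ thus gives an element $\delta(\phi)\in M_d(X,Y)\otimes K$. This is natural in $K$, so we obtain morphisms of $\Q$-schemes
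\[ \delta\colon I\ra M_d(X,Y)\otimes\Q, \]
with the target viewed as an affine space. They are compatible with composition and with restriction in $d$.

An equivalence $f\colon X_p\ra Y_p$ induces an equivalence of cochain algebras over $\Z_p$. After inverting $p$ it is represented by a point $\phi\in I(\Q_p)$. The elements $\delta(f)$ and $\delta(\phi)$ agree in $M_d(X,Y)\otimes\Q_p$, since both are dual to the tensor powers of $f^*$. The same applies to equivalences of $p$-localizations and points of $I(\Q)$.

\begin{defn}\label{def:genus}
Let $H\subset G$ be a connected closed subgroup. We say that $Y$ lies in the \emph{$H$-genus} of $X$ if there is a closed $\Q$-subvariety $J\subset I$ such that
\begin{itemize}
\item $J$ is a torsor under $H$, and
\item for every prime $p$ there is an equivalence $f_p\colon X_p\ra Y_p$ represented by a point of $J(\Q_p)$.
\end{itemize}
\end{defn}

If $G$ is connected, then $Y$ lies in the $G$-genus of $X$ exactly when $X_p\simeq Y_p$ for all $p$.

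\subsection{Realizing rational self-equivalences}
We say that $h\in G(\Q)$ is \emph{realized at $p$} if the self-equivalence of $X_\Q$ that it defines is the rationalization of a self-equivalence of $X_{(p)}$. Such elements form a subgroup. Since $\dim X\leq n$, we may replace $X$ by $P_nX$ in this definition. The following argument is modeled on \cite[\S 10]{sullivan}.

\begin{lem}\label{lem:powers}
If $h\in G(\Q)$ stabilizes a $\Z_{(p)}$-lattice in $\pi_j(X)\otimes\Q$ for each $j\leq n$, then some positive power of $h$ is realized at $p$.
\end{lem}
\begin{proof}
We induct up the Postnikov tower of $X_{(p)}$. Let $Z\ra Z'$ be one stage, with fiber $K(\pi,j)$ and $k$-invariant $\kappa\in H^{j+1}(Z';\pi)$. The groups of pointed homotopy classes of self-equivalences fit into an exact sequence
\[ H^j(Z';\pi)\xrightarrow{\ t\ }\Aut(Z)\ra\Aut(Z')\times\Aut(\pi), \]
where the image of the last map is the stabilizer of $\kappa$. There is a compatible sequence for the rationalizations.

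Let $g\in\Aut(Z_\Q)$ be induced by $h$. After passing to a power, we may assume that its image in $\Aut(Z'_\Q)$ comes from some $\psi'\in\Aut(Z')$. Any two lattices in $\pi\otimes\Q$ are commensurable. So we may also assume that $g$ stabilizes the image of $\pi$, and hence that its action on $\pi\otimes\Q$ comes from some $\alpha\in\Aut(\pi)$. The pair $(\psi',\alpha)$ fixes $\kappa$ modulo the finite torsion subgroup of $H^{j+1}(Z';\pi)$. After passing to a further power it fixes $\kappa$, and so lifts to some $\psi\in\Aut(Z)$.

Now $g=\psi_\Q\,t(w)$ with $w\in H^j(Z';\pi)\otimes\Q$. Let $L$ be the image of $H^j(Z';\pi)$ in this vector space, and let $c=\alpha_*^{-1}\psi'^*$, which stabilizes $L$. Then
\[ g^m=\psi_\Q^m\,t(w+cw+\dots+c^{m-1}w). \]
Choose $r$ with $p^rw\in L$, and let $o$ be the order of $c$ on the finite group $p^{-r}L/L$. For $m=op^r$ the displayed sum lies in $L$, so $g^m$ comes from $\Aut(Z)$.
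\end{proof}

\begin{lem}\label{lem:density}
Each element of $G(\Q)$ is realized at all but finitely many primes. For every prime $p$ and every connected closed subgroup $H\subset G$, the elements of $H(\Q)$ that are realized at $p$ are Zariski dense in $H$.
\end{lem}
\begin{proof}
Since $X$ is finite, a map $X\ra X_\Q$ factors through some $X[1/m]$. If it is a rational equivalence, then it is a $p$-local homology isomorphism for almost all $p$. This proves the first claim.

Embed $H$ in a general linear group. Let $O\subset H(\Q)$ be a $p$-adic neighborhood of $1$ whose elements are congruent to $1$ modulo $p^2$ and satisfy the hypothesis of Lemma \ref{lem:powers}. Let $\theta$ be a regular function on $H$ that vanishes on all elements realized at $p$. For $h\in O$, the function $s\mapsto\theta(h^s)$ is a convergent power series on $\Z_p$. By Lemma \ref{lem:powers} it vanishes on $m\Z$ for some $m>0$. Hence it is zero, and $\theta(h)=0$.

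It remains to see that $O$ is Zariski dense. The group $H$ is unirational over $\Q$ \cite[Theorem 18.2]{borel}. So there is a dominant map from an open subset of an affine space to $H$, and after a translation it sends some rational point to $1$. The rational points $p$-adically close to that point are Zariski dense, and they map into $O$.
\end{proof}

\subsection{Towers with surjective transition maps}
Fix $H$, $J$ and $f_p$ as in Definition \ref{def:genus}. For a finitely generated abelian group $P$ write $\hat P=P\otimes\hat\Z$. The $\delta(f_p)$ assemble to compatible invertible elements
\[ f_d\in M_d(X,Y)\otimes\hat\Z. \]
Let $V_d\subset M_d(X,X)\otimes\Q$ be the linear span of $\delta(H)$, that is, the smallest subspace through which the morphism $\delta|_H$ factors. It is a subalgebra, and $V_{d+1}\ra V_d$ is onto. Let $W_d\subset M_d(X,Y)\otimes\Q$ be the span of $\delta(J)$. Spans commute with field extensions, so
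\begin{equation}\label{eq:span}
W_d\otimes K=\delta(\phi)\,(V_d\otimes K)\qquad\text{for every field $K$ and every }\phi\in J(K).
\end{equation}
The free generators of a module form a Zariski open subset. Hence $W_d$ is a free right $V_d$-module of rank one.

\begin{prop}\label{prop:towers}
There are subrings $\Lambda_d\subset M_d(X,X)$, ideals $\fn_d\subset\Lambda_d$, and subgroups $P_d\subset M_d(X,Y)$ and $Q_d\subset M_d(Y,X)$ with the following properties.
\begin{enumerate}
\item Each of the four families is a tower with surjective transition maps.
\item $\Lambda_d\otimes\Q=V_d$, $\fn_d\otimes\Q=\rad V_d$ and $P_d\otimes\Q=W_d$.
\item $\hat P_d=f_d\hat\Lambda_d$ and $\hat Q_d=\hat\Lambda_df_d^{-1}$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\Lambda'_d$ and $\fn'_d$ be the preimages of $V_d$ and $\rad V_d$ in $M_d(X,X)$. We claim that for fixed $d$ the images of $\Lambda'_e\ra\Lambda'_d$ have bounded index as $e$ varies, and likewise for $\fn'$.

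Let $L^{(p)}\subset V_d$ be the $\Z_{(p)}$-span of the $\delta(h)$, where $h\in H(\Q)$ is realized at $p$. By Lemma \ref{lem:density}, each $L^{(p)}$ spans $V_d$ over $\Q$, and one fixed basis of $V_d$ lies in almost all $L^{(p)}$. Hence $\bigcap_pL^{(p)}$ contains a lattice. A self-equivalence of $X_{(p)}$ that realizes $h$ defines an element of $\Lambda'_e\otimes\Z_{(p)}$ for \emph{every} $e$. So this lattice lies in the image of $\Lambda'_e\ra V_d$ for every $e\geq d$. The torsion subgroup of $\Lambda'_d$ is finite, and the claim for $\Lambda'$ follows.

Let $U$ be the unipotent radical of $H$. The elements $\delta(h)(\delta(u)-1)$ with $h\in H$ and $u\in U$ span a two-sided ideal of $V_d$. This ideal acts trivially on simple modules, and the quotient by it is semisimple because $H/U$ is reductive. So it equals $\rad V_d$. Applying Lemma \ref{lem:density} to both $H$ and $U$, the argument above gives the claim for $\fn'$.

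Thus the images stabilize, and we let $\Lambda_d$ and $\fn_d$ be the stable images. They have finite index in $\Lambda'_d$ and $\fn'_d$, and their transition maps are surjective.

Let $P'_d$ be the preimage of $W_d$ in $M_d(X,Y)$. Since $f_d$ is invertible, \eqref{eq:span} gives $\hat P'_d=f_d\hat\Lambda'_d$, compatibly in $d$. Completion is exact and faithful on finitely generated abelian groups. Hence the images of $P'_e\ra P'_d$ also stabilize, to a subgroup $P_d$ with $\hat P_d=f_d\hat\Lambda_d$. The construction of $Q_d$ is the same, starting from the span of $\delta(J^{-1})$.
\end{proof}

Inclusions between such subgroups can be checked after completion. For example, $P_d$ is a right $\Lambda_d$-module and $Q_dP_dQ_d\subset Q_d$.

\section{The Hasse principle}\label{sec:hasse}

We call an irreducible algebraic representation of $H_\R$ on a real vector space \emph{quaternionic} if its endomorphism ring is Hamilton's quaternions.

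\begin{thm}\label{thm:main}
Let $X$ and $Y$ be simply connected finite complexes, and let $Y$ lie in the $H$-genus of $X$.
\begin{enumerate}
\item $F_Y$ is a retract of $F_X\vee F_X$, and $F_X$ is a retract of $F_Y\vee F_Y$.
\item If $H$ has no nontrivial characters over $\overline{\Q}$, then $F_X\vee F_X\simeq F_Y\vee F_Y$.
\item If in addition $H_\R$ has no quaternionic representation, then $X$ and $Y$ are $\Gamma$-equivalent. In particular $\L^R_X(A;C)\simeq\L^R_Y(A;C)$ as $C$-modules, naturally in all sequences $R\ra A\ra C$ of commutative ring spectra.
\end{enumerate}
\end{thm}

We record a consequence and an example before giving the proof.

\begin{cor}\label{cor:connected}
Assume that $G$ is connected. Then $X_p\simeq Y_p$ for all $p$ if and only if each of the functors $R\mapsto X\otimes R$ and $R\mapsto Y\otimes R$ is a natural retract of two copies of the other.
\end{cor}
\begin{proof}
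Combine part (1) for $H=G$ with Propositions \ref{prop:coend} and \ref{prop:necessary}.
\end{proof}

\begin{ex}
The condition on characters cannot be dropped from part (3). Let $r\geq6$, let $\nu$ generate $\pi_{r+3}(S^r)=\Z/24$, and put
\[ X=S^r\cup_\nu e^{r+4},\qquad Y=S^r\cup_{5\nu}e^{r+4}. \]
Then $X_p\simeq Y_p$ for all $p$, and $G=\mathbb{G}_m^2$ for $n=r+4$. If $R$ is the free commutative ring spectrum on $S^m$, then $X\otimes R$ agrees with $\bS\vee S^m\vee\Sigma^mX$ below dimension $2m$. For large $m$, an equivalence $X\otimes R\simeq Y\otimes R$ would give a stable equivalence between $X$ and $Y$, by passing to skeleta and collapsing the two bottom cells. This is impossible because $5\nu\neq\pm\nu$.
\end{ex}

\subsection{Gluing in a tower of orders}
Let $\bA=\hat\Z\otimes\Q$ be the finite adeles. For a finite-dimensional $\Q$-algebra $V$ with simple quotients $B_i$, let $\Nrd$ be the product of the reduced norms of the $B_i$. Let $SL_1(V)$ be its kernel in the algebraic group of units of $V$. We use two classical theorems about a simple $\Q$-algebra $B$ of finite dimension:
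\begin{itemize}
\item If $B$ is not a totally definite quaternion algebra, then $SL_1(B)(\Q)$ is dense in $SL_1(B)(\bA)$ \cite[Theorem 7.12]{pr}.
\item A unit of the center is a reduced norm if and only if it is positive at all real places at which $B$ ramifies \cite[Theorem 33.15]{reiner}.
\end{itemize}

\begin{lem}\label{lem:gluing}
Let $0=\Lambda_0\leftarrow\Lambda_1\leftarrow\cdots$ be a tower of rings, with towers of ideals $\fn_d$ and of right modules $P_d$. Assume that all terms are finitely generated abelian groups and that all transition maps are surjective. Let $f_d$ be compatible free generators of the $\hat\Lambda_d$-modules $\hat P_d$. Put $V_d=\Lambda_d\otimes\Q$ and $S_d=SL_1(V_d)$, and suppose that for every $d$
\begin{enumerate}
\item[(a)] $\fn_d\otimes\Q=\rad V_d$,
\item[(b)] no simple quotient of $V_d$ is a totally definite quaternion algebra, and
\item[(c)] $P_d\otimes\Q$ has a free generator $e_d$ such that $f_d\in e_dS_d(\bA)$ in $P_d\otimes\bA$.
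\end{enumerate}
Then there are compatible elements $u_d\in P_d$ with $u_d\in f_d\hat\Lambda_d^\times$.
\end{lem}
\begin{proof}
Units lift along surjections of semilocal rings. Working one prime at a time, they lift along surjections of finite $\hat\Z$-algebras. Let $K_d\subset\hat\Lambda_d^\times$ be the closed subgroup generated by all commutators and all units congruent to $1$ modulo $\hat\fn_d$. Both kinds of generators lift to level $d+1$. For the second kind, apply the lifting of units to the surjection from $\hat\Lambda_{d+1}$ to the fiber product of $\hat\Lambda_d$ and $\hat\Lambda_{d+1}/\hat\fn_{d+1}$ over $\hat\Lambda_d/\hat\fn_d$. By compactness, $K_{d+1}\ra K_d$ is surjective.

We claim that the image of $K_d$ is open in $S_d(\bA)$. By (a) and the same lifting argument, it contains an open subgroup of $1+(\rad V_d)\otimes\bA$. Next consider its image in $\prod_iSL_1(B_i)(\bA)$, which is a product of compact subgroups, one for each prime. Each of these is open, because the commutator Lie algebra of $B_i$ is the Lie algebra of $SL_1(B_i)$. For almost all odd $p$, the image of $\Lambda_d\otimes\Z_p$ in $\prod_iB_i\otimes\Q_p$ is a product of matrix rings $M_r(\mathcal{O})$ over rings of integers. At such primes we get all of $SL_r(\mathcal{O})=[GL_r(\mathcal{O}),GL_r(\mathcal{O})]$. So the image of $K_d$ is closed and of finite index in the compact open group of norm-one units of $\hat\Lambda_d/\mathrm{torsion}$. This proves the claim.

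Let $N$ be the kernel of $S_{d+1}\ra S_d$. By Wedderburn's principal theorem, this map is onto on rational points, and $N$ is a semidirect product of a unipotent group with the groups $SL_1(B_i)$ for those simple quotients of $V_{d+1}$ that do not factor through $V_d$. By (b), $N(\Q)$ is dense in $N(\bA)$.

Let $K'$ be the kernel of $K_{d+1}\ra K_d$. It has finite index in the preimage of $N(\bA)$ in $K_{d+1}$, since $\hat\Lambda_d\ra V_d\otimes\bA$ has finite kernel. By the claim, the image of $K'$ is therefore open in $N(\bA)$. We conclude that
\begin{equation}\label{eq:approx}
N(\bA)=N(\Q)\cdot K'.
\end{equation}

We now construct compatible $k_d\in K_d$ such that the image of $f_dk_d$ in $P_d\otimes\bA$ is rational. There is nothing to do for $d=0$. Given $k_d$, choose a lift $k\in K_{d+1}$. By (c), we have $f_{d+1}k=e_{d+1}x$ with $x\in S_{d+1}(\bA)$. The image of $e_{d+1}$ is a free generator of $P_d\otimes\Q$ and $f_dk_d$ is rational, so the image of $x$ lies in $S_d(\Q)$. Lift this image to $y\in S_{d+1}(\Q)$. Then $y^{-1}x\in N(\bA)$, and \eqref{eq:approx} provides $k'\in K'$ with $y^{-1}xk'\in N(\Q)$. The element $k_{d+1}=kk'$ has the required properties.

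Finally, $P_d$ is the fiber product of $\hat P_d$ and $P_d\otimes\Q$ over $P_d\otimes\bA$. Hence $u_d=f_dk_d$ lies in $P_d$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We use the towers of Proposition \ref{prop:towers}.

\begin{proof}[Proof of parts (2) and (3)]
Choose a free generator $e$ of $W_d$. Sending $\phi$ to $\Nrd(e^{-1}\delta(\phi))$ defines a morphism from $J$ to the torus of central units of $V_d/\rad V_d$. As $H$ has no characters, this morphism is $H$-invariant. It is therefore constant, with a rational value $c$. In particular $\Nrd(e^{-1}f_d)=c$.

The simple modules over $V_d\otimes\R$ are irreducible representations of $H_\R$ with the same endomorphism rings. Under the hypothesis of (3), no simple quotient of $V_d$ ramifies at a real place. This gives condition (b) of Lemma \ref{lem:gluing}. It also shows that $c=\Nrd(v)$ for some $v\in V_d^\times$, so (c) holds with $e_d=ev$. We obtain compatible elements $u_d\in M_d(X,Y)$ that are invertible after completion at every prime. They come from a map $F_X\ra F_Y$. Objectwise this is a map of finite spectra that is a $p$-adic equivalence for all $p$, so it is an equivalence.

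For (2), apply Lemma \ref{lem:gluing} to the $2\times2$ matrices over $\Lambda_d$, $\fn_d$ and $P_d$, with generators $\mathrm{diag}(f_d,f_d)$. Condition (b) is now automatic. The relevant norm is $c^2$, which is positive at all real places, so (c) holds as well.
\end{proof}

\begin{proof}[Proof of part (1)]
We first construct compatible pairs $a_d,b_d\in P_d$ that generate $P_d$, with $a_d$ a free generator of $W_d$. Suppose that $a_d$ and $b_d$ are given. Among the lifts of $a_d$ to $W_{d+1}$, the free generators form a nonempty Zariski open set, because units lift. The lifts in $P_{d+1}$ are Zariski dense, so one of them, $a_{d+1}$, is a free generator of $W_{d+1}$. It generates $P_{d+1}\otimes\Z_p$ for all $p$ outside a finite set $\Sigma$.

For $p\in\Sigma$, use $f_{d+1}$ to identify $P_{d+1}\otimes\Z_p$ with $\Lambda_{d+1}\otimes\Z_p$. Modulo Jacobson radicals, the transition map is a projection $R'\times R''\ra R'$ of semisimple rings. Choose a $p$-adic lift of $b_d$ whose component in $R''$ is $1$. By Nakayama's lemma, this lift and $a_{d+1}$ generate. This property depends only on the lift modulo $p$. The Chinese remainder theorem gives one lift $b_{d+1}\in P_{d+1}$ that works for all $p\in\Sigma$.

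Next we solve $a_ds_d+b_dt_d=1$ compatibly, with $s_d,t_d\in Q_d$. A solution exists at each level, since the completion of $a_dQ_d+b_dQ_d$ is $f_d\hat\Lambda_df_d^{-1}$. Given $(s_d,t_d)$, choose lifts $s',t'\in Q_{d+1}$ and any solution $(s'',t'')$ at level $d+1$. The error $\varepsilon=1-a_{d+1}s'-b_{d+1}t'$ lies in $P_{d+1}Q_{d+1}$ and vanishes at level $d$. Then $(s'+s''\varepsilon,\,t'+t''\varepsilon)$ is a solution that lifts $(s_d,t_d)$.

These families come from maps $F_Y\ra F_X\vee F_X\ra F_Y$ whose composite is an objectwise equivalence. This gives the first retraction. The second follows by symmetry, since $J^{-1}$ is a torsor under the connected group $JJ^{-1}$.
\end{proof}

\section{Four-manifolds}\label{sec:four}

For a closed simply connected oriented topological four-manifold $X$, let $q_X$ be the unimodular intersection form on $H^2(X;\Z)$ and let $\sigma(X)$ be its signature.

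\begin{thm}\label{thm:four}
For closed simply connected four-manifolds $X$ and $Y$ the following are equivalent.
\begin{enumerate}
\item $X$ and $Y$ are $\Gamma$-equivalent.
\item $X\otimes R\simeq Y\otimes R$ as spectra, naturally in the commutative ring spectrum $R$.
\item $X_2\simeq Y_2$.
\item The forms $q_X$ and $q_Y$ have the same rank and the same parity, and $\sigma(X)\equiv\pm\sigma(Y)\pmod 8$.
\end{enumerate}
\end{thm}

We need to realize local isometries by maps.

\begin{lem}\label{lem:isometry}
Every isometry $H^2(Y;\Z_p)\ra H^2(X;\Z_p)$ is induced by an equivalence $X_p\ra Y_p$.
\end{lem}
\begin{proof}
We have $X\simeq W\cup_\alpha e^4$, where $W$ is a wedge of $2$-spheres. Cup products in mapping cones identify $\pi_3(W)$ with the symmetric bilinear forms on $H^2(W;\Z)$, and $\alpha$ corresponds to $q_X$ \cite[Chapter V]{mh}. In the same way, $\pi_3(W_p)=\pi_3(W)\otimes\Z_p$ is identified with the symmetric forms on $H^2(W;\Z_p)$, naturally in maps of completed wedges. The isometry is induced by an equivalence of the completed wedges. This equivalence carries one attaching map to the other, so it extends over the $4$-cells with degree one.
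\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
Corollary \ref{cor:consequences} shows that (1) implies (2), and Proposition \ref{prop:necessary} shows that (2) implies (3).

Assume (3). Then $q_Y\cong\lambda q_X$ over $\Z_2$ for some unit $\lambda$, so the forms have the same rank $b$ and the same parity. Modulo $8$, the signature is the square of any characteristic vector \cite[II.5]{mh}, and this can be computed over $\Z_2$. Hence $\sigma(Y)\equiv\lambda\sigma(X)\pmod 8$. If $b$ is even, then $\sigma(X)$ is even, and so $\lambda\sigma(X)\equiv\pm\sigma(X)$. If $b$ is odd, comparing determinants shows that $\pm\lambda$ is a square in $\Z_2$, and so $\lambda\equiv\pm1\pmod 8$. This proves (4).

Assume (4), and orient $Y$ so that $\sigma(X)\equiv\sigma(Y)\pmod 8$. If $b\leq2$, the forms are isomorphic and $X\simeq Y$. So let $b\geq3$. Both forms have determinant $(-1)^{(b-\sigma(X))/2}$. A unimodular form over $\Z_p$ is classified by its rank and determinant for odd $p$. For $p=2$ one also needs the parity and the oddity, which here is the signature modulo $8$ \cite[Chapter 15, \S 7]{cs}. Hence $q_X$ and $q_Y$ are isometric over every $\Z_p$.

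Fix bases of $H^2(X;\Z)$ and $H^2(Y;\Z)$. Every isometry then has determinant $\pm1$. A nonzero unimodular $\Z_p$-lattice contains a vector whose square is a unit, or twice a unit if $p=2$ and the lattice is even. The reflection in this vector is an integral isometry of determinant $-1$. We may therefore choose the local isometries to have determinant $1$. By Lemma \ref{lem:isometry} they are induced by equivalences $f_p\colon X_p\ra Y_p$.

Take $n=4$. Let $J\subset I$ consist of the points that induce an isometry of determinant $1$ on $H^2$, and let $H\subset G$ consist of the points that act on $H^2$ through $SO(q_X)$. Then $J$ is an $H$-torsor, and it contains representatives of all the $f_p$.

The map $H\ra SO(q_X)$ is surjective, because by Lemma \ref{lem:isometry} its image contains the Zariski dense set $SO(q_X)(\Z_p)$. An element of its kernel acts trivially on $H^*(X)$, since $H^4$ consists of products. Such an automorphism of $\cM_X$ is unipotent \cite[\S 6]{sullivan}. Indeed, let $E^j$ be the indecomposables of degree $j\leq4$. The exact sequences $H^j(\cM_X)\ra E^j\ra H^{j+1}(\cM_X^{<j})$, where $\cM_X^{<j}$ is generated in degrees below $j$, show inductively that its semisimple part is trivial. Thus $H$ is an extension of $SO(q_X)$ by a unipotent group. It is connected, and it has no characters because $b\geq3$.

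Every irreducible representation of $H$ factors through $SO(q_X)$. An irreducible complex representation of $SO(q_X)$ with highest weight $(\lambda_1,\dots,\lambda_r)$ occurs exactly once in
\[ \bigotimes_{j=1}^r\bigl(\textstyle\bigwedge^jH^2(X;\mathbb{C})\bigr)^{\otimes(|\lambda_j|-|\lambda_{j+1}|)},\qquad\lambda_{r+1}=0, \]
where its highest weight is maximal and has multiplicity one. This tensor product is defined over $\R$. A complex constituent of a quaternionic representation has even multiplicity in the complexification of every real representation. So $H_\R$ has no quaternionic representation, and Theorem \ref{thm:main}(3) gives (1).
\end{proof}

\subsection{The case of the K3 surface}
The K3 surface and $\#^{11}(S^2\times S^2)$ have even intersection forms of rank $22$, with signatures $-16$ and $0$.

\begin{cor}
The K3 surface and $\#^{11}(S^2\times S^2)$ are $\Gamma$-equivalent, so all conclusions of Corollary \ref{cor:consequences} hold for them with $n=4$. Moreover, there are arbitrarily large families of smooth closed simply connected four-manifolds that are pairwise $\Gamma$-equivalent but have pairwise nonisomorphic rational cohomology rings.
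\end{cor}
\begin{proof}
The first claim is a case of Theorem \ref{thm:four}. For the second, take the connected sums of $4i$ copies of $\mathbb{CP}^2$ and $8m+1-4i$ copies of $\overline{\mathbb{CP}}{}^2$, for $0\leq i\leq m$. Their signatures are congruent modulo $8$ and have distinct absolute values.
\end{proof}

\begin{rem}
The multiplication on a Loday construction does detect the signature, already for the ring studied in \cite{dt}. The manifolds above are formal. Hence $\L^\Q_X(\Q[t]/t^2;\Q)$ is modeled by the free graded commutative algebra on classes $t_a$ and $y_a$ of degrees $|a|$ and $|a|+1$, where $a$ runs through a basis of $\tilde H_*(X;\Q)$. The differential is $dy_a=\sum t_{a'}t_{a''}$, where $\sum a'\otimes a''$ is the reduced coproduct of $a$. So $\pi_2=H_2(X;\Q)$, and the kernel of the product $\mathrm{Sym}^2\pi_2\ra\pi_4$ is spanned by $q_X$. The homotopy ring therefore determines $|\sigma(X)|$, while the underlying spectra of all Loday constructions together, as a functor of the ring, see $\sigma(X)$ only modulo $8$ and up to sign.
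\end{rem}

\begin{thebibliography}{99}

\bibitem{arone} G.~Arone, \emph{A generalization of Snaith-type filtration}, Trans. Amer. Math. Soc. 351 (1999), 1123--1150.

\bibitem{ac} G.~Arone and M.~Ching, \emph{Cross-effects and the classification of Taylor towers}, Geom. Topol. 20 (2016), 1445--1537.

\bibitem{bry} Yu.~Berest, A.~C. Ramadoss and W.-K. Yeung, \emph{Representation homology of topological spaces}, arXiv:1703.03505.

\bibitem{borel} A.~Borel, \emph{Linear algebraic groups}, second edition, Springer, 1991.

\bibitem{bk} A.~K. Bousfield and D.~M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem{cs} J.~H. Conway and N.~J.~A. Sloane, \emph{Sphere packings, lattices and groups}, third edition, Springer, 1999.

\bibitem{dt} B.~I. Dundas and A.~Tenti, \emph{Higher Hochschild homology is not a stable invariant}, Math. Z. 290 (2018), 145--154.

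\bibitem{dwyer} W.~G. Dwyer, \emph{Strong convergence of the Eilenberg--Moore spectral sequence}, Topology 13 (1974), 255--265.

\bibitem{calc2} T.~G. Goodwillie, \emph{Calculus II: Analytic functors}, K-Theory 5 (1991/92), 295--332.

\bibitem{calc3} T.~G. Goodwillie, \emph{Calculus III: Taylor series}, Geom. Topol. 7 (2003), 645--711.

\bibitem{hklrz} A.~Hedenlund, S.~Klanderman, A.~Lindenstrauss, B.~Richter and F.~Zou, \emph{Loday constructions on twisted products and on tori}, arXiv:2002.00715.

\bibitem{jac} H.~Jacobinski, \emph{Genera and decompositions of lattices over orders}, Acta Math. 121 (1968), 1--29.

\bibitem{kuhn} N.~J. Kuhn, \emph{The McCord model for the tensor product of a space and a commutative ring spectrum}, arXiv:math/0202042.

\bibitem{lr} A.~Lindenstrauss and B.~Richter, \emph{Stability of Loday constructions}, arXiv:1905.05619.

\bibitem{mandellp} M.~A. Mandell, \emph{$E_\infty$ algebras and $p$-adic homotopy theory}, Topology 40 (2001), 43--94.

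\bibitem{mandell} M.~A. Mandell, \emph{Cochains and homotopy type}, Publ. Math. IH\'ES 103 (2006), 213--246.

\bibitem{mh} J.~Milnor and D.~Husemoller, \emph{Symmetric bilinear forms}, Springer, 1973.

\bibitem{pira} T.~Pirashvili, \emph{Dold--Kan type theorem for $\Gamma$-groups}, Math. Ann. 318 (2000), 277--298.

\bibitem{pr} V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem{reiner} I.~Reiner, \emph{Maximal orders}, Academic Press, 1975.

\bibitem{sch} C.~Schlichtkrull, \emph{Higher topological Hochschild homology of Thom spectra}, J. Topol. 4 (2011), 161--189.

\bibitem{sullivan} D.~Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. IH\'ES 47 (1977), 269--331.

\bibitem{wilkerson} C.~Wilkerson, \emph{Applications of minimal simplicial groups}, Topology 15 (1976), 111--130.

\end{thebibliography}
\end{document}
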